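\documentclass[10pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amscd, amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\limKS}{\mathrm{KS^{lim}}}
\newcommand{\LimK}{\mathrm{Lim_{K3}}}
\newcommand{\LimAb}{\mathrm{Lim_{Ab}}}
\newcommand{\catK}{\mathsf{(PVHS_{K3})}}
\newcommand{\catAb}{\mathsf{(VHS_{Ab})}}
\newcommand{\catlimK}{\mathsf{(PMHS_{K3})}}
\newcommand{\catllimK}{\mathsf{(PMHS_{K3}^{lim})}}
\newcommand{\catlimAb}{\mathsf{(MHS_{Ab})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
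\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Kuga--Satake embedding determines the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schreieder and Soldatenkov that the Kuga--Satake construction commutes with passing to limit mixed Hodge structures. The Kuga--Satake embedding survives in the limit for formal reasons, and one Clifford relation shows that it determines the limit Hodge filtration. We also recover the Hodge numbers of the limit, and extend the construction to all polarized mixed Hodge structures of K3 type.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,q)$ be a polarized rational Hodge structure of weight two with $h^{2,0}=1$. Following Kuga and Satake \cite{KS}, one puts a polarizable Hodge structure of weight one on the Clifford algebra $H=\Cl(V,q)$, such that left multiplication is an embedding of Hodge structures
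$$
\ks\colon V(1)\hookrightarrow \End(H),\qquad \ks(v)(x)=vx.
$$
If $V$ varies over the punctured disc $\Delta^*$ with unipotent monodromy, then so does $H$, and both have a limit mixed Hodge structure. Schreieder and Soldatenkov \cite{SS} proved that the first limit determines the second, and applied this to degenerations of Kuga--Satake abelian varieties.

Their result concerns the functors
$$
\begin{CD}
\catK @>{\KS}>> \catAb\\
@V{\LimK}VV @VV{\LimAb}V\\
\catlimK @. \catlimAb.
\end{CD}
$$
The upper row consists of variations over $\Delta^*$ and the lower row of mixed Hodge structures. The objects on the left are polarized and of K3 type, and those on the right are polarizable and of weight one; see Section \ref{sec:prelim}. Write $\catllimK\subset\catlimK$ for the essential image of $\LimK$, regarded as a full subcategory.

\begin{thm}[{\cite[Theorem 1.1]{SS}}]\label{thm:main}
There is a functor $\limKS\colon\catllimK\to\catlimAb$ with
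$$
\LimAb\circ\KS=\limKS\circ\LimK .
$$
For every $\overline V\in\catllimK$, left multiplication is an embedding of mixed Hodge structures $\ks\colon\overline V(1)\hookrightarrow\End(\limKS(\overline V))$.
\end{thm}

The functor is the one found in \cite{SS}. If $\overline V=(V,q,F^\bullet,N)$ and $\sigma$ spans $F^2V$, then $\limKS(\overline V)=(H,F^\bullet,n)$ is given by
\begin{equation}\label{eq:formula}
H=\Cl(V,q),\qquad F^1H=\sigma H_\C,\qquad n=\eta(N),
\end{equation}
where $\eta\colon\mathfrak{so}(V,q)\to H$ is the standard embedding and $n$ acts by left multiplication.

The proof in \cite{SS} extends the Kuga--Satake period map to a $\mathrm{Spin}$-equivariant morphism from a quadric to a Lagrangian Grassmannian. It computes the limit with this morphism, and then verifies that $\ks$ respects the resulting filtrations. We argue in the opposite direction, and obtain the first half of the theorem from the second. Compatibility of $\ks$ with the Hodge filtrations is a closed condition, so it holds in the limit, whatever that limit is. It implies
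$$
\im(\sigma)\subset F^1_{\lim}H\subset\ker(\sigma).
$$
The outer terms are equal, because $\sigma w+w\sigma=1$ for some vector $w$. This identifies the limit. The Spin group, the morphism of compact duals and the separate verification for $\ks$ are no longer needed.

The same relation gives the Hodge numbers, and so replaces the computation with adapted bases in \cite[Section 4]{SS}. As usual, $\overline V$ has type I, II or III if the largest $l$ with $N^l\neq0$ is $0$, $1$ or $2$.

\begin{cor}[{\cite[Proposition 4.1]{SS}}]\label{cor:numbers}
Let $\overline V\in\catllimK$ have dimension $r$. The Hodge numbers of $\limKS(\overline V)$ are $h^{0,0}=h^{1,1}=k$ and $h^{1,0}=h^{0,1}=2^{r-1}-k$, where $k=0$, $2^{r-2}$, $2^{r-1}$ in types I, II, III respectively.
\end{cor}

For a projective semi-stable model $\mathcal A$ of the Kuga--Satake family, the Clemens--Schmid sequence \cite{Mo} identifies $H^1(\mathcal A_0,\Q)$ with $W_1H$. The corollary therefore contains the Hodge diamonds of \cite[Theorem 1.2]{SS}.

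In \cite{SS} the functor is defined on limits only. A short additional argument removes this restriction. It also shows that Schmid's orbit theorems are not needed on the weight one side, see Remark \ref{rem:Schmid}.

\begin{thm}\label{thm:all}
Formula \eqref{eq:formula} defines a functor $\catlimK\to\catlimAb$, and $\ks$ is an embedding of mixed Hodge structures for every $\overline V\in\catlimK$.
\end{thm}

Several of our ingredients are known. For pure Hodge structures, Voisin \cite{V} described $H^{1,0}$ as a right ideal, and observed in the uniqueness part of her Theorem 1 that compatibility with left multiplication forces this description. We apply her observation to the limit filtration. That the Hodge compatibility of $\ks$ can be obtained by a limit argument is remarked in \cite[Section 5]{SS}; our point is that this remark also determines the limit. The equality of kernel and image for an isotropic vector is standard, see Madapusi Pera \cite[Section 1]{MP}. Howard and Madapusi Pera \cite{HM} describe the filtrations on $H$ at the cusps of GSpin Shimura varieties by means of mixed Shimura data; see also Bhatnagar \cite{Bh}. An analogue of \cite{SS} over $p$-adic fields is proved in \cite[Section 5]{IIKTZ}.

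\section{Preliminaries}\label{sec:prelim}

\subsection{Weight filtrations}\label{subsec:weight}
Let $N$ be a nilpotent operator on a finite-dimensional $\Q$-vector space $E$. Its weight filtration centred at $m$ is
$$
W_{m+k}E=\sum_{j\ge\max(0,-k)}N^j(\ker N^{k+2j+1}).
$$
By this formula, a linear map intertwining two nilpotent operators respects their weight filtrations, up to the shift between the centres. The weight filtration of $N\otimes1+1\otimes N'$ is the tensor product of those of $N$ and $N'$, the centres being added \cite[1.6.9]{D2}.

\subsection{The categories}
We pull back variations along $\bbH\to\Delta^*$, $z\mapsto e^{2\pi iz}$, and fix a base point in the upper half-plane $\bbH$. A variation with unipotent monodromy is then given by a $\Q$-vector space $E$, a nilpotent operator $N$ and a holomorphic family of Hodge filtrations with $F^\bullet(z+1)=e^NF^\bullet(z)$.

An object of $\catK$ is such a variation on a space $V$, with a symmetric form $q$ of signature $(2,r-2)$ for which $N$ is skew. Its filtration has the form
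\begin{equation}\label{eq:flag}
F^3V=0,\qquad F^2V=\C\sigma,\qquad F^1V=\sigma^\perp,\qquad F^0V=V_\C,
\end{equation}
where $\sigma=\sigma(z)$ is a \emph{period vector}: $q(\sigma,\sigma)=0$ and $q(\sigma,\bar\sigma)>0$. An object of $\catAb$ is a variation of type $(1,0)+(0,1)$ that admits a polarization. This is a rational symplectic form $\omega$ for which $N$ is skew, $F^1(z)$ is Lagrangian, and $i\omega(x,\bar x)>0$ for $0\neq x\in F^1(z)$.

Let $S$ be a non-degenerate $(-1)^m$-symmetric form on $E$, and let $N$ be skew with $N^{m+1}=0$ and with weight filtration $W_\bullet$ centred at $m$. A filtration $F^\bullet$ defines a mixed Hodge structure \emph{polarized by $S$} (cf.\ \cite[Definition 2.26]{CKS}) if
\begin{itemize}
\item $(W_\bullet,F^\bullet)$ is a mixed Hodge structure, $(F^p)^\perp=F^{m+1-p}$ and $NF^p\subset F^{p-1}$;
\item $i^{p-p'}S(x,N^l\bar x)>0$ for all $l\ge0$ and all $x\ne0$ of type $(p,p')$ in the kernel of $N^{l+1}\colon\gr^W_{m+l}\to\gr^W_{m-l-2}$.
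\end{itemize}
The objects $(V,q,F^\bullet,N)$ of $\catlimK$ have $m=2$ and $S=-q$, with $q$ of signature $(2,r-2)$ and $F^\bullet$ as in \eqref{eq:flag} for an isotropic $\sigma\ne0$. The objects of $\catlimAb$ have $m=1$ and $F^2=0$, and are polarized by some form that is not part of the data. In all four categories, morphisms are $\Q$-linear maps respecting the nilpotent operators and the Hodge filtrations. On the K3 side they also preserve $q$.

\begin{rem}
The definition of $\catlimK$ in \cite{SS} also asks for $q(\sigma,\bar\sigma)>0$. We omit this condition, which only enlarges the category. Our condition on the signature is no restriction. Indeed, in types I, II, III the isotropic space $W_1V$ has dimension $0$, $2$, $1$, and by the polarization conditions $q$ has positive index $2$, $0$, $1$ on $(W_1V)^\perp/W_1V=\gr_2^WV$.
\end{rem}

\subsection{The limit functors}
By Schmid \cite[Theorems 4.9 and 6.16]{Sch}, for a polarized variation the limit
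$$
F^\bullet_{\lim}=\lim_{\operatorname{Im}z\to\infty}e^{-zN}F^\bullet(z)
$$
exists, and $(E,F^\bullet_{\lim},N)$ is a mixed Hodge structure polarized by the same form. This defines $\LimK$ and $\LimAb$. Both functors leave the linear map underlying a morphism unchanged.

\section{The functor $\KS$}\label{sec:KS}

Let $(V,q)$ be a rational quadratic space of signature $(2,r-2)$. Its Clifford algebra $H=\Cl(V,q)$ has dimension $2^r$ and satisfies $vw+wv=2q(v,w)$ for $v,w\in V$. Elements of $H_\C$ act on $H_\C$ by left multiplication. Our argument rests on the following lemma.

\begin{lem}\label{lem:key}
Let $0\neq\sigma\in V_\C$ be isotropic. Then $\sigma H_\C=\ker(\sigma)$. Hence $\sigma H_\C$ has dimension $2^{r-1}$, and it is the only subspace $F\subset H_\C$ with $\sigma H_\C\subset F$ and $\sigma F=0$.
\end{lem}

\begin{proof}
We have $\sigma^2=0$. Choose $w\in V_\C$ with $2q(\sigma,w)=1$. If $\sigma x=0$, then $x=(\sigma w+w\sigma)x=\sigma(wx)$.
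\end{proof}

The rest of this section recalls the functor $\KS$ that appears in the statement of Theorem \ref{thm:main}. We check that it is well defined, so that no result of \cite{SS} is used.

\subsection{The monodromy}
Identify $\Lambda^2V$ with $\mathfrak{so}(V,q)$ by $(a\wedge b)(v)=q(b,v)a-q(a,v)b$, and put $\eta(a\wedge b)=\frac14(ab-ba)\in H$. For $n=\eta(N)$, the Clifford relations give
\begin{equation}\label{eq:ad}
nv-vn=Nv,\qquad\text{hence}\qquad e^{zn}ve^{-zn}=e^{zN}v\qquad(v\in V_\C,\ z\in\C).
\end{equation}

\begin{lem}\label{lem:n}
Let $\overline V=(V,q,F^\bullet,N)\in\catlimK$.
\begin{enumerate}
\item There are orthogonal vectors $a,b$ spanning $\im N$, with $q(a,a)=0$, such that $N=a\wedge b$. In particular $n=\frac12ab$ and $n^2=0$.
\item For a morphism $f\colon\overline V\to\overline V{}'$, the algebra homomorphism $\Cl(f)$ maps $n$ to $n'=\eta(N')$.
\end{enumerate}
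\end{lem}

\begin{proof}
(1) The morphism of mixed Hodge structures $N\colon V\to V(-1)$ is strict for $F^\bullet$ \cite[2.3.5]{D1}. So its rank is the sum of the ranks of the two maps $\gr_F^2\to\gr_F^1\to\gr_F^0$. This is at most two, as the outer spaces are lines. Hence $N=a\wedge b$ with $a,b$ spanning $\im N$, and we may choose them orthogonal. Since $N^2a=-q(a,a)q(b,b)a$ and $N$ is nilpotent, one of them, say $a$, is isotropic.

(2) The space $f(V)^\perp$ is negative definite and $N'$-stable. A nilpotent skew operator on a definite space is zero, so $N'=f(a)\wedge f(b)$.
\end{proof}

\subsection{The pure Hodge structure}\label{subsec:pure}
This subsection is classical, cf.\ \cite[Chapter 4]{Huy}. Scale a period vector so that $\sigma=e_1+ie_2$ with $e_1,e_2\in V_\R$ orthonormal. The element $J=e_1e_2$ depends only on $\C\sigma$ and satisfies $J^2=-1$. By definition, $F^1H$ is its $i$-eigenspace. We have $J\sigma=i\sigma=-\sigma J$, and vectors orthogonal to $e_1$ and $e_2$ commute with $J$. Therefore
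\begin{equation}\label{eq:compat}
\sigma\cdot H_\C\subset F^1H,\qquad \sigma\cdot F^1H=0,\qquad \sigma^\perp\cdot F^1H\subset F^1H.
\end{equation}
These are the non-trivial cases of $F^pV\cdot F^jH\subset F^{p+j-1}H$. So they say exactly that $\ks\colon V(1)\to\End(H)$ respects the Hodge filtrations. By Lemma \ref{lem:key}, $F^1H=\sigma H_\C$.

To polarize $H$, choose an orthogonal basis $u_1,\dots,u_r$ of $V$ in which $u_1,u_2$ have positive square, and put
$$
c=u_1u_2,\qquad \omega(x,y)=\Tr(xcy^*).
$$
Here $*$ is the anti-involution with $v^*=-v$ for $v\in V$, and $\Tr$ is the trace of left multiplication. The trace vanishes on all basis monomials in the $u_j$ except $1$, so it is $*$-invariant. Thus $\omega$ is alternating and $\omega(gx,y)=\omega(x,g^*y)$. In particular $n$ and $J$ are skew for $\omega$, and $F^1H$ is isotropic.

The anti-automorphism $y\mapsto cy^*c^{-1}$ sends each $u_j$ to a positive multiple of $u_j^{-1}$, and $c^*$ is a positive multiple of $c^{-1}$. Hence the basis monomials are orthogonal and of positive square for $\omega(x,cy)=\Tr(xcy^*c^*)$. So the symmetric form $\omega(x,Jy)$ is non-degenerate for every $J$, and definite when $J$ is proportional to $c$. The positive planes in $V_\R$ form a connected space, and each determines $J$ up to sign. Thus $\omega(x,Jy)$ is always definite. This means that one of $\pm\omega$ polarizes $F^1H$, with a sign that is locally constant in $\sigma$.

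\subsection{The variation}
Let $\VV\in\catK$ be given by $(V,q,N)$ and period vectors $\sigma(z)$. The spaces $F^1H(z)=\sigma(z)H_\C$ have constant dimension, so they vary holomorphically. By \eqref{eq:ad}, $F^1H(z+1)=e^nF^1H(z)$, and $e^n$ is unipotent by Lemma \ref{lem:n}(1) applied to $\LimK(\VV)$. This variation, polarized by one of $\pm\omega$, is $\KS(\VV)$. For a morphism $f$ we put $\KS(f)=\Cl(f)$. It is a morphism of variations, because it maps $\C\sigma(z)$ to $\C\sigma'(z)$ and, by Lemma \ref{lem:n}(2), $n$ to $n'$.

\section{Nilpotent orbits of weight one}

This section is used only for Theorem \ref{thm:all}. It contains a direct proof of an elementary case of \cite[Theorem 6.16]{Sch}.

\begin{lem}\label{lem:orbit}
Let $(H,\omega)$ be a rational symplectic space, $n$ a skew operator with $n^2=0$, and $F\subset H_\C$ a subspace. If $e^{iyn}F$ defines a weight one Hodge structure polarized by $\omega$ for all real $y\gg0$, then $(H,F,n)\in\catlimAb$.
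\end{lem}

\begin{proof}
Since $e^{iyn}$ preserves $\omega$, the space $F$ is Lagrangian, and
$$
i\omega(x,\bar x)+2y\,\omega(x,n\bar x)>0\qquad(0\ne x\in F,\ y\gg0).
$$
Consider $W_0=\im n$ and $W_1=\ker n=W_0^\perp$ in $H_\C$. The inequality shows that $\omega(x,n\bar x)\ge0$ on $F$, and that $i\omega(x,\bar x)$ is positive definite on $F\cap W_1$. As $W_0$ is real and isotropic, $F\cap W_0=0$. Taking orthogonal complements gives $F+W_1=H_\C$.

Hence $\gr_0^W$ has type $(0,0)$ and $\gr_2^W$ has type $(1,1)$. The Hermitian form $\omega(x,n\bar x)$ has radical $W_1$, so it is positive definite on $\gr_2^W$. Finally, $F\cap W_1$ embeds in $\gr_1^W$ as a positive isotropic subspace of dimension $\dim F-\dim W_0=\frac12\dim\gr_1^W$. It thus defines a polarized Hodge structure of weight one.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\VV\in\catK$. Write
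$$
\overline V=\LimK(\VV),\qquad \overline H=(H,F^\bullet_{\lim},n)=\LimAb(\KS(\VV)),
$$
and let $\sigma$ span $F^2_{\lim}V$.

1) \emph{The embedding passes to the limit.} The relations \eqref{eq:compat} hold for the pair $(\C\sigma(z),F^1H(z))$. By \eqref{eq:ad} they hold for $(\C e^{-zN}\sigma(z),e^{-zn}F^1H(z))$. They are closed conditions on a line and a subspace, so they hold for $(\C\sigma,F^1_{\lim}H)$.

Again by \eqref{eq:ad}, the multiplication $V\otimes H\to H$ intertwines $N\otimes1+1\otimes n$ with $n$. By Section \ref{subsec:weight}, this gives $W_kV\cdot W_jH\subset W_{k+j-2}H$. So $\ks\colon\overline V(1)\to\End(\overline H)$ respects both filtrations. It is injective, since $\ks(v)(1)=v$.

2) \emph{The embedding determines the limit.} By the first step, $\sigma H_\C\subset F^1_{\lim}H$ and $\sigma F^1_{\lim}H=0$. Lemma \ref{lem:key} gives $F^1_{\lim}H=\sigma H_\C$. Thus $\overline H$ is obtained from $\overline V$ by \eqref{eq:formula}. This formula is compatible with isomorphisms, so it assigns to each object of $\catllimK$ an object of $\catlimAb$, for which $\ks$ is an embedding. We take it as the definition of $\limKS$ on objects.

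3) \emph{Morphisms.} Let $f\colon\overline V\to\overline V{}'$ be any morphism in $\catllimK$; it need not come from a morphism of variations. The algebra homomorphism $\Cl(f)$ maps $\C\sigma$ to $\C\sigma'$, and it maps $n$ to $n'$ by Lemma \ref{lem:n}(2). Hence $\limKS(f):=\Cl(f)$ is a morphism in $\catlimAb$, and $\limKS$ is a functor. The composites $\LimAb\circ\KS$ and $\limKS\circ\LimK$ agree on objects by the second step, and both send a morphism $f$ to $\Cl(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:numbers}]
The spaces $W_0H=nH$ and $\gr_2^WH$ have the same dimension $k$, so it suffices to compute $k$. In type I we have $n=0$. Otherwise let $a,b$ be as in Lemma \ref{lem:n}. Then $nH=baH$, and $\dim aH=2^{r-1}$ by Lemma \ref{lem:key}. Since $Na=0$ and $Nb=q(b,b)a$, the type is III if $q(b,b)\ne0$ and II otherwise.

In type III the element $b$ is invertible, so $k=2^{r-1}$. In type II choose $w\in a^\perp$ with $2q(b,w)=1$. Both $b$ and $w$ anticommute with $a$, so they preserve $aH$. As in Lemma \ref{lem:key}, the kernel and the image of $b$ on $aH$ coincide. Hence $k=2^{r-2}$.
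\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\overline V\in\catlimK$, let $\sigma$ span $F^2V$, and let $l$ be maximal with $N^l\neq0$. The top quotient $\gr^W_{2+l}V$ is non-zero and primitive. Moreover $F^2\gr^W_{2+l}V\neq0$. This is clear for $l=0$, and for $l>0$ it holds because the weight is at least three. So the class of $\sigma$ in this quotient is non-zero of type $(2,l)$, and the polarization condition reads $i^{-l}q(\sigma,N^l\bar\sigma)>0$. For $\sigma_y=e^{iyN}\sigma$ we get
$$
q(\sigma_y,\overline{\sigma_y})=q(\sigma,e^{-2iyN}\bar\sigma)=\frac{(2y)^l}{l!}\,i^{-l}q(\sigma,N^l\bar\sigma)+(\text{lower powers of }y).
$$
Hence $\sigma_y$ is a period vector for $y\gg0$.

By \eqref{eq:ad}, $e^{iyn}\sigma H_\C=\sigma_yH_\C$. By Section \ref{subsec:pure}, this is a Hodge structure polarized by a fixed one of $\pm\omega$ for all $y\gg0$. Since $n^2=0$, Lemma \ref{lem:orbit} shows that \eqref{eq:formula} is an object of $\catlimAb$. The relations \eqref{eq:compat} hold for $(\C\sigma_y,\sigma_yH_\C)$, hence by \eqref{eq:ad} for $(\C\sigma,\sigma H_\C)$. The arguments for the weight filtration and for morphisms in the proof of Theorem \ref{thm:main} apply unchanged.
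\end{proof}

\begin{rem}\label{rem:Schmid}
Schmid's theorems entered the proof of Theorem \ref{thm:main} only through the definition of the two limit functors. For $\KS(\VV)$ even this can be avoided. Steps 1) and 2) show that every accumulation point of $e^{-zn}F^1H(z)$, as $\operatorname{Im}z\to\infty$, equals $\sigma H_\C$. The Grassmannian is compact, so the limit exists. The proof of Theorem \ref{thm:all} shows directly that it is a polarizable mixed Hodge structure.
\end{rem}

\end{document}
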